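# Disjoint paths in DAGs from one triangular system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Qi and Wang recently showed that, for fixed $k\ge3$, one can find $k$ vertex-disjoint (shortest) paths with prescribed endpoints in a directed acyclic graph in expected time $O(m+n^{k-3+\omega+\varepsilon})$. We give a short proof. The classical pebbling table has $n^k$ entries, but it is determined by a triangular linear system with $O(n^{k-1})$ unknowns. Block forward substitution solves this system, and ordinary backtracking then finds the paths in $O(n^2)$ time. The proof treats all $k\ge3$ at once and gives a slightly stronger theorem.

## 1. Introduction

Let $G$ be a directed acyclic graph (DAG) with $n$ vertices, $m$ edges, real edge lengths, and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. The problem $k$-DP asks for pairwise vertex-disjoint paths $P_1,\dots,P_k$, where $P_i$ runs from $s_i$ to $t_i$. In $k$-DSP, each $P_i$ must also be a shortest $s_i$–$t_i$ path. A path may consist of a single vertex.

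**Previous results.** The pebbling algorithm of Fortune, Hopcroft and Wyllie [FHW80] solves $k$-DP in $O(mn^{k-1})$ time. It extends to counting [Epp95] and to $k$-DSP [BK17]. Akmal, Vassilevska Williams and Wein [AVW24] decided 2-DSP in linear time by an algebraic method. For $k\ge3$, the pebbling bound stood until Cao, Qi and Wang [CQW26, Theorems 1.1 and 4.7] obtained expected time $O(m+n^{k-3+\omega+\varepsilon})$ with one-sided error, where $\omega$ is the matrix multiplication exponent. To our knowledge, theirs is the only previous proof of this theorem. Their paper also has separate results for $k=2$, which we do not treat.

Let $\omega(1,1,k-2)$ be the exponent of multiplying an $h\times h$ matrix by an $h\times h^{k-2}$ matrix. This product has $h^{k-1}$ entries and splits into $h^{k-3}$ square products, so
$$k-1\le\omega(1,1,k-2)\le k-3+\omega .$$

**Theorem.** *Fix $k\ge3$ and $c,\varepsilon>0$. There is a randomized algorithm for $k$-DP and $k$-DSP on DAGs with real edge lengths that runs in worst-case time*
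$$O\big(m+n^{\omega(1,1,k-2)+\varepsilon}\big)\subseteq O\big(m+n^{k-3+\omega+\varepsilon}\big).$$
*It always outputs either a valid solution or* NO. *If a solution exists, it outputs one with probability at least $1-n^{-c}$.*

**What is new.** The main contribution is the proof, which replaces each of the three parts of the argument in [CQW26].

1. They classify intersecting paths by their first collision, using a table for every set of colliding paths and "crossing kernels" for the other paths. We use one matrix identity that follows directly from the pebbling recurrence (Lemma 2).
2. They evaluate the tables by two different schedules, for $k=3$ and for $k\ge4$. We use block forward substitution for every $k$ (Lemmas 3 and 4).
3. They recover the paths by factorization at cuts, Baur–Strassen differentiation, interpolation, resampling, and recursion on subinstances. We backtrack through the pebbling table, reading at most $kn$ entries (Section 5).

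Besides matrix multiplication, the only outside result we use is the Schwartz–Zippel lemma.

The statement is also slightly stronger: the time bound is worst-case, and the exponent is the rectangular one. For example, for $k=5$ we have $\omega(1,1,3)<4.2$ [LU18], whereas the recent bound $\omega\le9/4$ [Ope26, ABZ26] gives $k-3+\omega\le4.25$.

**Credit for ideas.** Correcting the count of all path tuples by terms indexed by collisions, and testing the result at a random point, is the strategy of [AVW24] for $k=2$ and of [CQW26] for $k\ge3$. Lemma 2 is analogous to the capacitance matrix method for the Poisson equation [BDGG71]. Lemma 4 follows the pattern of recursive blocked solvers for Kronecker-structured systems; see [CK20].

**Model and notation.** We use the model of [CQW26]. It is a word RAM with unit-cost addition and comparison of edge lengths, and unit-cost arithmetic and sampling in $\mathbb F_{2^q}$ for $q=O(\log(m+n))$. Matrix multiplication exponents refer to bilinear algorithms over $\mathbb F_2$. Implied constants may depend on $k,c,\varepsilon$. Put
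$$\beta=\omega(1,1,k-2)+\varepsilon>k-1 .$$
Thus an $h\times h$ by $h\times h^{k-2}$ product takes $O(h^\beta)$ time, and so does a product of two $h\times h$ matrices. Square brackets denote submatrices and subvectors.

## 2. The pebbling table

**Normalization.** For $k$-DP, put $H_i=G$. For $k$-DSP, compute the distances $d_i(v)$ from $s_i$ in topological order, and let $H_i$ consist of the edges $(u,v)$ with $d_i(u)+\mathrm{length}(u,v)=d_i(v)<\infty$. Lengths telescope along paths of $H_i$, and prefixes of shortest paths are shortest. So the $s_i$–$t_i$ paths of $H_i$ are exactly the shortest $s_i$–$t_i$ paths of $G$. In both problems we now seek disjoint paths $P_i\subseteq H_i$. Keep only one edge from each parallel class of $H_i$.

If two of the sources $s_1,\dots,s_k$ coincide, answer NO. No solution uses an edge entering one of these sources, so delete all such edges. We can then number the vertices $V=\{1,\dots,n\}$ so that $s_i=i$ and every edge goes from a smaller vertex to a larger one. Add isolated vertices to make $n$ a power of two; this at most doubles $n$. The normalization takes $O(m+n^2)$ time.

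**The table.** Let $\mathbb F=\mathbb F_{2^q}$ with $q=\lceil(c+1)\log_2n\rceil$. Let $A_i$ be the $n\times n$ matrix whose entry $A_i(v,u)$ is an independent uniformly random element of $\mathbb F$ if $(u,v)$ is an edge of $H_i$, and is $0$ otherwise. Each $A_i$ is strictly lower triangular. Lemmas 1–4 hold for every outcome of these choices.

For $x\in V^k$, a *linkage to $x$* is a tuple of pairwise vertex-disjoint paths $P_i\subseteq H_i$ from $s_i$ to $x_i$. Define
$$f(x)=\sum_{\text{linkages to }x}\ \prod_{i=1}^k\ \prod_{(u,v)\in P_i}A_i(v,u).$$
We regard $f$ as a vector indexed by $V^k$. Write $s=(s_1,\dots,s_k)$ and $t=(t_1,\dots,t_k)$. Let $e_s$ be the unit vector at $s$, and let $x^{i\to u}$ be $x$ with its $i$th coordinate replaced by $u$. Finally, put
$$D=\{x\in V^k:\ x_a=x_b\text{ for some }a\ne b\},\qquad |D|\le\tbinom k2n^{k-1}.$$

**Lemma 1 (pebbling recurrence).**

- (a) *If $x\in D$, then $f(x)=0$.*
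- (b) *If all coordinates of $x$ are at most $k$, then $f(x)=e_s(x)$.*
- (c) *If $x_i>k$ and $x_i>x_j$ for all $j\ne i$, then*
$$f(x)=\sum_{u<x_i}A_i(x_i,u)\,f(x^{i\to u}).$$

*Proof.* (a) Disjoint paths have distinct endpoints.

(b) No edge enters a source, so every path of a linkage to $x$ is a single vertex.

(c) In a linkage to $x$, the path $P_i$ has a last edge $(u,x_i)$, and removing it leaves a linkage to $x^{i\to u}$. Conversely, let $(u,x_i)$ be an edge of $H_i$. A linkage to $x^{i\to u}$ uses only vertices smaller than $x_i$, so appending this edge to $P_i$ gives a linkage to $x$. ∎

## 3. The triangular system

Let $N_i=(I-A_i)^{-1}$, which is lower triangular with unit diagonal. Let $N=N_1\otimes\dots\otimes N_k$, so that for $x,y\in V^k$,
$$N(x,y)=\prod_jN_j(x_j,y_j),\qquad N^{-1}(x,y)=\prod_j(I-A_j)(x_j,y_j).$$
We have $N(x,x)=1$, and $N(x,y)=0$ unless $y_j\le x_j$ for all $j$. In lexicographic order, every principal submatrix of $N$ is therefore lower triangular with unit diagonal, and hence invertible.

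The vector $Ne_s$ is the weighted count of all path tuples starting at $s$, disjoint or not. The key observation is that a correction supported on $D$ turns it into $f$.

**Lemma 2.** *Let $g$ be the unique vector that vanishes outside $D$ and satisfies*
$$N[D,D]\,g[D]=N[D,s].\tag{1}$$
*Then $f=Ne_s-Ng$.*

*Proof.* We claim that $(N^{-1}f)(x)=e_s(x)$ for every $x\notin D$.

If all coordinates of $x$ are at most $k$, then row $x_j$ of $A_j$ is zero for every $j$. Hence $(N^{-1}f)(x)=f(x)=e_s(x)$ by Lemma 1(b).

Otherwise $x\ne s$, and since $x\notin D$, it has a unique largest coordinate $x_i>k$. Expanding the $i$th factor of $N^{-1}$ gives
$$(N^{-1}f)(x)=\sum_z\ \prod_{j\ne i}(I-A_j)(x_j,z_j)\cdot\Big(f(z)-\sum_{u<z_i}A_i(z_i,u)f(z^{i\to u})\Big),$$
where $z$ ranges over the tuples with $z_i=x_i$ and $z_j\le x_j$ for $j\neq i$. In each such tuple, $z_i>k$ is still the unique largest coordinate. So every term vanishes by Lemma 1(c), which proves the claim.

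Thus $g':=e_s-N^{-1}f$ vanishes outside $D$, and $f=Ne_s-Ng'$. Since $f[D]=0$ by Lemma 1(a), the vector $g'$ satisfies (1). Hence $g'=g$. ∎

## 4. Solving the system

We compute only the factors $N_i$, never $N$ itself. The standard formula
$$\begin{pmatrix}P&0\\Q&R\end{pmatrix}^{-1}=\begin{pmatrix}P^{-1}&0\\-R^{-1}QP^{-1}&R^{-1}\end{pmatrix}$$
gives each $N_i$ in time $T(n)=2T(n/2)+O(n^\beta)=O(n^\beta)$.

For a power of two $h\le n$, cut $V$ into $n/h$ consecutive intervals of length $h$. A *box of side $h$* is a product $X=X_1\times\dots\times X_k$ of such intervals. Write $X^\circ=X\cap D$. This set is the union of the *diagonals* $\{x\in X:x_a=x_b\}$ over the pairs $a<b$ with $X_a=X_b$.

A vector on one diagonal is an array with $k-1$ indices, each taking $h$ values. We store a vector on $X^\circ$ as at most $\binom k2$ such arrays, assigning each point to the first diagonal that contains it.

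A *step* multiplies an array of this shape by an $h\times h$ matrix along one of its indices. Grouping the other $k-2$ indices together makes a step one $h\times h$ by $h\times h^{k-2}$ product. So a step takes $O(h^\beta)$ time.

**Lemma 3.** *Let $X,Y$ be boxes of side $h$, and let $p$ be a vector supported on $Y^\circ$.*

- (a) *After $O(h^\beta)$ preprocessing, any one entry $(Np)(x)$ with $x\in X$ can be computed in $O(h)$ time.*
- (b) *All entries $(Np)(x)$ with $x\in X^\circ$ can be computed in $O(h^\beta)$ total time.*

*Proof.* By linearity, we may assume that $p$ is supported on one diagonal of $Y$. By symmetry, let it be $y_1=y_2$. In $k-2$ steps, one for each $i\ge3$, compute the array
$$r(w,x_3,\dots,x_k)=\sum_{y_3,\dots,y_k}\ \prod_{i\ge3}N_i(x_i,y_i)\cdot p(w,w,y_3,\dots,y_k),$$
where $w\in Y_1=Y_2$, $x_i\in X_i$ and $y_i\in Y_i$. For every $x\in X$,
$$(Np)(x)=\sum_{w\in Y_1}N_1(x_1,w)\,N_2(x_2,w)\,r(w,x_3,\dots,x_k).\tag{2}$$
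This sum has $h$ terms, which proves (a).

For (b), we evaluate (2) on each diagonal $x_a=x_b$ of $X$ with one more step.

- If $\{a,b\}=\{1,2\}$, multiply $r$ along $w$ by the matrix with entries $N_1(v,w)N_2(v,w)$, where $v=x_1=x_2$.
- Otherwise, by the symmetry of (2) in $1$ and $2$, assume $1\notin\{a,b\}$. Write down the array $N_2(x_2,w)\,r(w,x_3,\dots,x_k)$ restricted to $x_a=x_b$. Two of the $k$ indices $w,x_2,\dots,x_k$ are identified, so this array has $k-1$ indices. Multiply it along $w$ by $N_1[X_1,Y_1]$. ∎

**Lemma 4.** *System (1) can be solved in $O(n^\beta)$ time.*

*Proof.* Initialize $g[D]\leftarrow N[D,s]$ in $O(n^{k-1})$ time, and call the following procedure on the box $V^k$.

> **Solve**$(X)$. If $X^\circ$ is empty or $X$ has side $1$, return. Otherwise split $X$ into $2^k$ boxes of half the side. For each of these boxes $Y$, in lexicographic order:
>
> 1. Call **Solve**$(Y)$.
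> 2. For each later box $Z$ among the $2^k$, set $g[Z^\circ]\leftarrow g[Z^\circ]-N[Z^\circ,Y^\circ]\,g[Y^\circ]$, using Lemma 3(b).

We show by induction on the side that Solve$(X)$ replaces $g[X^\circ]$ by $N[X^\circ,X^\circ]^{-1}g[X^\circ]$ and changes nothing else. The base case holds because $N(x,x)=1$. For the inductive step, suppose $Z$ is later than $Y$. Then for some $i$ the interval $Z_i$ lies entirely above $Y_i$, so $N[Y^\circ,Z^\circ]=0$. Thus $N[X^\circ,X^\circ]$ is block lower triangular. The recursive calls apply the inverses of its diagonal blocks, so the procedure is exactly block forward substitution.

Each box is visited at most once. Apart from its recursive calls, a call on a box of side $h$ takes $O(h^\beta)$ time. A call on a box that misses $D$ takes constant time, which we charge to its parent. A box meets $D$ only if two of its intervals coincide, so at most $\binom k2(n/h)^{k-1}$ boxes of side $h$ meet $D$. Since $\beta>k-1$, the total time is the geometric sum
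$$\sum_{h=1,2,4,\dots,n}O\big((n/h)^{k-1}h^\beta\big)=O(n^\beta).\qquad∎$$

## 5. Proof of the theorem

Compute $g$ by Lemma 4, and apply Lemma 3(a) with $X=Y=V^k$ and $p=g$. By Lemma 2, we can now read any entry
$$f(x)=N(x,s)-(Ng)(x)$$
of the pebbling table in $O(n)$ time.

**Deciding.** If $f(t)=0$, answer NO. This always happens when there is no solution.

Suppose a solution exists, and view $f(t)$ as a polynomial in the random entries of $A_1,\dots,A_k$. The monomial of a linkage lists the edges of each $P_i$, so distinct linkages have distinct monomials. The polynomial is therefore nonzero, and its degree is less than $n$. The Schwartz–Zippel lemma [Sch80, Zip79] states that a nonzero polynomial of degree $d$ vanishes at a uniformly random point with probability at most $d/|\mathbb F|$. Hence $f(t)=0$ with probability at most $n/|\mathbb F|\le n^{-c}$.

**Finding the paths.** If $f(t)\ne0$, start at $x=t$ and maintain the invariant $f(x)\ne0$. By Lemma 1(a), the coordinates of $x$ are then distinct. While the largest coordinate $x_i$ exceeds $k$, make the following move.

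> Try $u=x_i-1,\ x_i-2,\ \dots$ in this order, until $A_i(x_i,u)\,f(x^{i\to u})\ne0$. Record the edge $(u,x_i)$ for $P_i$, and replace $x_i$ by $u$.

Such a $u$ exists by Lemma 1(c). The move preserves the invariant, and the recorded edge lies in $H_i$. When the loop ends, $x=s$ by Lemma 1(b).

Now undo the moves, starting from the linkage to $s$ that has no edges. Each undone move extends one path to a vertex larger than all vertices used so far. So the recorded edges form a linkage to $t$, which is a valid solution.

A move that lowers a coordinate by $\ell$ reads $\ell$ entries of $f$, and coordinates never increase. Hence all moves together read at most $kn$ entries and take $O(n^2)$ time. The whole algorithm runs in worst-case time $O(m+n^\beta)$. ∎

**Remark (counting).** Lemmas 1–4 use no divisions, no tests on values and no assumption on the characteristic. Suppose the edges carry values in a commutative ring. Instead of discarding parallel edges, let $A_i(v,u)$ be the sum of the values of the edges of $H_i$ from $u$ to $v$. The same algorithm then computes the total weight of all solutions in $O(m+n^\beta)$ ring operations, for any $\beta>k-1$ such that a step costs $O(h^\beta)$ operations over that ring. Schoolbook multiplication gives $\beta=k$. This recovers the operation counts of [CQW26, Theorem 4.1] as well.
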